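\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal Robust Estimation of Barycenters of Probability Measures on Spaces of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how accurately the barycenter of a distribution on a Hadamard space can be estimated from heavy-tailed and corrupted data. Let $V$ be the Fr\'echet variance and $\lambda\le V$ the largest variance in a single direction at the barycenter. From $n$ samples, a fraction $\eta$ of which may be replaced by an adversary, we construct an estimator whose error is $O\big(\sqrt{V/n}+\sqrt{\lambda\log(1/\delta)/n}+\sqrt{\lambda\eta}\big)$ with probability $1-\delta$. This is the optimal Euclidean rate of Lugosi and Mendelson. It holds with an absolute constant in every Hadamard space, with no assumption on dimension, smoothness or lower curvature bounds, even though empirical Fr\'echet functions on such spaces admit no dimension-free uniform approximation. We also prove a Bernstein inequality for the ordinary empirical barycenter that has the sharp Euclidean leading constants. The robust estimator extends to $p$-barycenters for $p>1$, to small CAT($\kappa$) spaces, and to regular leaves of barycentric merge trees.
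\end{abstract}

\medskip
{\em Keywords:} Fr\'echet mean, barycenter, Hadamard space, robust estimation, concentration inequalities.

\medskip
{\em 2020 Mathematics Subject Classification:} 62R20, 62G35, 60E15, 53C23

\section{Introduction}

The subject of this paper is the accuracy with which the barycenter of a probability measure on a metric space can be recovered from data that are heavy tailed, perturbed, or partly false. We show that nonpositive curvature alone is enough for the optimal Euclidean guarantees. The main tool is a {\em stable core} of the sample: a large collection of blocks of data, all of whose large subcollections have nearly the correct barycenter.

\subsection{Barycenters}

Let $\mu$ be a Borel probability measure on a Polish metric space $(X,d)$ and let $Y$ have law $\mu$. A {\em $p$-barycenter} of $\mu$ is a minimizer of the deviation function $\sigma_p(x)=(\E\,d^p(x,Y))^{1/p}$. For $p=2$ we speak simply of the barycenter, or Fr\'echet mean.

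Mio and Needham \cite{MN} addressed the instability of these minimizers by arranging the local minima of $\sigma_p$ as the leaves of a {\em barycentric merge tree} (BMT). They proved that the tree is Lipschitz stable with respect to the Wasserstein distance. On bounded spaces, they deduced that it is estimated from $n$ samples at the rate $n^{-1/s}$, for any $s$ above the upper Wasserstein dimension of $\mu$. Such an estimate leaves three difficulties. The tree does not record where in $X$ its leaves lie. The rate deteriorates with the dimension. Finally, on an unbounded space, one outlier can make the Wasserstein distance arbitrarily large.

The principal setting in which the barycenter is a well-defined point is that of {\em Hadamard spaces}, the complete geodesic spaces of globally nonpositive curvature. They include Hilbert and hyperbolic spaces, positive definite matrices with the affine-invariant metric, metric trees, CAT(0) cube complexes, and the space of phylogenetic trees \cite{BHV,LNH}. There the sublevel sets of $\sigma_2$ are convex, so the BMT has a single leaf $b$, and the statistical problem is to locate it. Write
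\[
V=\E\,d^2(b,Y).
\]
Sturm \cite{Sturm} proved that the inductive mean has mean squared error at most $V/n$. For the empirical barycenter, rates under entropy conditions are given in \cite{ALP,Schotz}. Le Gouic, Paris, Rigollet and Stromme \cite{LPRS} obtained a dimension-free rate when the curvature is also bounded below. Brunel and Serres \cite{BS1,BS2} and Escande \cite{Escande} obtained dimension-free bounds without that hypothesis. In these bounds the price of high confidence is governed by the full spread of $\mu$, such as $V$ or the radius of the support.

\subsection{Robust Estimation}

In Euclidean space one can do much better. Let $\lambda$ be the largest eigenvalue of the covariance matrix, whose trace is $V$. Lugosi and Mendelson \cite{LM19,LM21} showed that finite variance suffices to estimate the mean, with probability $1-\delta$, to within a constant multiple of
\begin{equation}\label{E:rate}
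\varepsilon\coloneqq\sqrt{\frac Vn}+\sqrt{\frac{\lambda\log(1/\delta)}{n}}+\sqrt{\lambda\eta}\,,
\end{equation}
even if an adversary replaces $\eta n$ of the observations. None of the three terms can be improved. The point of \eqref{E:rate} is that confidence and contamination are paid for with the variance in {\em one} direction.

The quantity $\lambda$ makes sense in every Hadamard space. It is the largest variance of $d(b,Y)\cos\theta$, where $\theta$ is the angle at $b$ between a fixed direction and the geodesic to $Y$ (Definition \ref{D:variances}). However, the known guarantees for general Hadamard spaces, which come from medians of means \cite{Minsker,HS,YP,KPB}, have $V$ in place of $\lambda$ in \eqref{E:rate}. The work closest to ours is that of Bartl, Lugosi, Oliveira and Rico \cite{BLOR}. They prove a bound in metric spaces with separate global and local variance terms, the global one being the complexity of a class of distance functions. They apply it to spaces with curvature bounded below and to uniformly convex Banach spaces.

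\begin{example}[Total Versus Directional Variance]
Let $\mu_1$ be a measure on a Hadamard space $X_1$, with variances $V_1$ and $\lambda_1$, and consider $\mu_1^{\otimes D}$ on $X_1^D$. The tangent cone of a product is the product of the tangent cones, and variances of independent terms add. Hence $V=DV_1$ and $\lambda=\lambda_1$. If one percent of the data is corrupted, the median-of-means guarantee is of order $\sqrt D$ for every $n$. The rate \eqref{E:rate} is of order one as soon as $n\ge D$.
\hfill $\Diamond$
\end{example}

The proofs of \eqref{E:rate} in \cite{LM19,LM21}, the bounds of \cite{BLOR}, and the stability theorem of \cite{MN} all compare empirical and population quantities uniformly over a set of points or directions. In a Hadamard space, such a comparison can fail completely.

\begin{example}[Failure of Uniform Approximation]\label{E:failure}
Fix $n\ge2$ and $q\ge 2n$. Form the bipartite graph whose vertices are the integers $1,\dots,q$ and the $n$-element sets $S$ of such integers, and join $i$ to $S$ by an edge of length $\pi/2$ if $i\in S$. Every cycle has length at least $2\pi$, so the Euclidean cone $X$ over this graph is a Hadamard space \cite[Chapters II.3 and II.5]{BH}. Let $y_i$ and $x_S$ be the unit vectors over the vertices, and let $\mu$ be uniform on the $y_i$. Every direction makes the angle $\pi$ with all but at most $n$ of the $y_i$. It follows that $b$ is the apex, $V=1$, and $\lambda\le4n/q$.

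Any sample of size $n$ has its indices in some set $S$. At the point $tx_S$, $t>0$, the empirical value of $\sigma_2^2$ is $1+t^2$, whereas the true value is $1+t^2+2t(1-n/q)$. The error is at least $t=d(tx_S,b)$, at every scale and with no gain from $n$.
\hfill $\Diamond$
\end{example}

\subsection{Stable Cores}

Our main result, Theorem \ref{T:main}, states that the rate \eqref{E:rate} is attained in every Hadamard space, with an absolute constant. The adversary may also move all the remaining observations by an average distance $w$, at an additional cost of $12w$. Thus one estimator withstands both outliers and the Wasserstein perturbations considered in \cite{MN}. It splits the data into blocks and selects the large collection of blocks whose barycenter is least sensitive to further deletions. It requires no knowledge of $V$, $\lambda$ or $w$.

For the ordinary empirical barycenter $b_n$, Theorem \ref{T:bernstein} gives $\E\,d^2(b_n,b)\le V/n$. If $d(b,Y)\le M$, it also gives
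\[
d(b_n,b)\le\sqrt{\frac Vn}+\sqrt{\frac{2\lambda t}{n}}+\frac{M(t+2)}{n}
\]
with probability at least $1-e^{-t}$. The constants in the first two terms are sharp already in Euclidean space. To our knowledge, these are the first deviation bounds in general Hadamard spaces that are governed by $\lambda$.

The proofs use no uniform approximation. Vectors in a tangent cone can be added, by doubling a midpoint, and their sum dominates them in every direction at once. Suppose that many blocks of data point in a common direction, which may depend on the data. Then their running sum must grow quickly. On the other hand, each new observation meets the running sum in a direction fixed before that observation is drawn, and only $\lambda$ matters there. This yields the stable core (Theorem \ref{T:core}).

Several ingredients have precedents. Iterated midpoint sums are a variant of Sturm's inductive means \cite{Sturm}. The comparison of two growth rates is that of the perceptron bound \cite{Novikoff}, and martingale estimates for norms of sums are in the tradition of \cite{Pinelis}. We count disjoint bad events in the manner of Erd\H{o}s and Tetali \cite{ET}. The selection rule is the resilience principle of Steinhardt, Charikar and Valiant \cite{SCV}. In Euclidean space, stable subsets of block means were constructed by linear methods in \cite{DKP}.

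\subsection{Organization}

Section \ref{S:prelim} reviews tangent cones and introduces their addition. Section \ref{S:empirical} treats empirical barycenters. Section \ref{S:cores} constructs stable cores, and Section \ref{S:robust} derives the main theorem from them. Section \ref{S:other} covers $p$-barycenters, positive curvature bounds and local barycenters. Section \ref{S:summary} summarizes the results and their limits.

\section{Preliminaries}\label{S:prelim}

All metric spaces are complete and separable. We write $[k]=\{1,\dots,k\}$, and $C$ denotes an absolute constant whose value may change between statements.

\subsection{Tangent Cones}

A geodesic space is a {\em Hadamard space} if, for all points $u,v,w$ and every midpoint $z$ of $u$ and $w$,
\begin{equation}\label{E:cn}
d^2(v,z)\le\tfrac12d^2(v,u)+\tfrac12d^2(v,w)-\tfrac14d^2(u,w).
\end{equation}
Midpoints are then unique and depend continuously on the endpoints. A {\em Hadamard cone} is a Hadamard space $T$ that is the Euclidean cone over a metric space. Its points, called vectors, can be multiplied by nonnegative scalars. We write $|v|$ for the distance from $v$ to the apex $0$, and
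\[
\ip uv\coloneqq\tfrac12\big(|u|^2+|v|^2-d^2(u,v)\big)=|u||v|\cos\angle(u,v).
\]
This pairing is continuous, symmetric and positively homogeneous in each variable, and $|\ip uv|\le|u||v|$.

We use the following standard facts about a point $b$ of a Hadamard space $X$.
\begin{enumerate}[(F1)]
\item The completed tangent cone $T_bX$ is a Hadamard cone \cite[Theorem II.3.19]{BH}. The map $\log_b\colon X\to T_bX$ sends $x$ to the vector of length $d(b,x)$ tangent to the geodesic from $b$ to $x$. It is continuous, and the nonnegative multiples of its values are dense.
\item If $(x_s)_{0\le s\le1}$ is the geodesic from $b$ to $x$, then the right derivative of $d^2(x_s,y)$ at $s=0$ is $-2\ip{\log_bx}{\log_by}$ \cite[Corollary II.3.6]{BH}.
\item Angles do not exceed Euclidean comparison angles \cite[Proposition II.1.7]{BH}; that is,
\[
d^2(x,y)\ge d^2(b,y)-2\ip{\log_bx}{\log_by}+d^2(b,x).
\]
\item Every probability measure $\nu$ with finite second moment has a unique barycenter $b(\nu)$, and
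\[
\int d^2(x,y)\,d\nu(y)\ge\int d^2(b(\nu),y)\,d\nu(y)+d^2(x,b(\nu))
\]
for all $x$. Moreover, $d(b(\nu),b(\nu'))$ is at most the $1$-Wasserstein distance between $\nu$ and $\nu'$ \cite[Sections 4 and 6]{Sturm}.
\end{enumerate}
Facts (F1) and (F2) also hold in CAT($\kappa$) spaces, $\kappa>0$, of diameter less than $\pi/(2\sqrt\kappa)$. In a Hadamard space, $p$-barycenters exist and are unique for every $p>1$ \cite[Section 2.2]{Bacak}.

\subsection{Total and Directional Variance}

\begin{definition}\label{D:variances}
Let $\xi$ be a random vector in a Hadamard cone $T$, with $\E|\xi|^2<\infty$.
\begin{enumerate}[(i)]
\item $\xi$ is {\em balanced} if $g(v)\coloneqq\E\ip v\xi\le0$ for all $v\in T$.
\item The {\em total variance} and the {\em directional variance} of $\xi$ are
\[
V\coloneqq\E|\xi|^2,\qquad\lambda\coloneqq\sup_{|v|\le1}\Var\ip v\xi .
\]
\item For a measure $\mu$ with barycenter $b$, the variances $V$ and $\lambda$ of $\mu$ are those of $\log_bY$.
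\end{enumerate}
\end{definition}

Clearly $\lambda\le V$, and $\Var\ip u\xi\le\lambda|u|^2$ for all $u\in T$. In a Hilbert space, $V$ and $\lambda$ are the trace and the norm of the covariance operator. In a singular cone, $g$ may be strictly negative.

\begin{proposition}\label{P:balanced}
Let $p>1$, let $\mu$ have finite moments of order $\max\{p,2p-2\}$, and let $b$ be its $p$-barycenter. Then $\xi=d^{p-2}(b,Y)\log_bY$, taken to be $0$ when $Y=b$, is balanced.
\end{proposition}

\begin{proof}
By (F2), the quotient $s^{-1}(d^p(x_s,Y)-d^p(b,Y))$ tends to $-p\ip{\log_bx}{\xi}$ as $s\downarrow0$. Its absolute value is at most $p\,d(b,x)(d(b,x)+d(b,Y))^{p-1}$, and its expectation is nonnegative. Dominated convergence gives $g(\log_bx)\le0$. Since $g$ is continuous and positively homogeneous, (F1) gives $g\le0$ on $T_bX$.
\end{proof}

For vectors $\xi_1,\dots,\xi_n\in T$ and $I\subseteq[n]$, define the {\em resultant}
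\[
N(I)\coloneqq\sup_{|v|\le1}\sum_{i\in I}\ip v{\xi_i}.
\]

\begin{proposition}\label{P:resultant}
Let $b,y_1,\dots,y_n$ be points of a Hadamard space and $\xi_i=\log_by_i$. If $I\ne\emptyset$ and $z$ is the barycenter of the uniform measure on $(y_i)_{i\in I}$, then $d(z,b)\le N(I)/|I|$.
\end{proposition}

\begin{proof}
Put $v=\log_bz$. By (F4) and (F3),
\[
-|I||v|^2\ge\sum_{i\in I}\big(d^2(z,y_i)-d^2(b,y_i)\big)\ge-2\sum_{i\in I}\ip v{\xi_i}+|I||v|^2 .
\]
Hence $|I||v|^2\le|v|N(I)$.
\end{proof}

\subsection{Sums in a Cone}

For $u,w\in T$, let $u\oplus w$ be twice the midpoint of $u$ and $w$. This operation is continuous. It need not be associative.

\begin{lemma}[The Addition Lemma]\label{L:addition}
For all vectors $u,v,w$ of a Hadamard cone,
\[
|u\oplus w|^2\le|u|^2+2\ip uw+|w|^2
\qquad\text{and}\qquad
\ip v{u\oplus w}\ge\ip vu+\ip vw .
\]
\end{lemma}

\begin{proof}
Let $z$ be the midpoint of $u$ and $w$. Apply \eqref{E:cn} to the point $sv$, $s\ge0$, and expand the squared distances:
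\[
|z|^2-2s\ip vz\le\tfrac14\big(|u|^2+2\ip uw+|w|^2\big)-s\ip vu-s\ip vw .
\]
Setting $s=0$ gives the first inequality. Dividing by $s$ and letting $s\to\infty$ gives the second.
\end{proof}

\section{Empirical Barycenters}\label{S:empirical}

We use Bernstein's inequality in the following form. If $W_1,\dots,W_n$ are martingale differences with $W_i\le c$ and conditional variances at most $\tau^2$, then
\begin{equation}\label{E:bernstein}
\prob\Big(\sum_{i=1}^nW_i>\tau\sqrt{2nt}+\frac{ct}3\Big)\le e^{-t},\qquad t>0 .
\end{equation}
It follows by applying the usual bound on the moment generating function conditionally at each step \cite[Sections 2.4, 2.7 and 2.8]{BLM}.

\begin{theorem}[Concentration of Empirical Barycenters]\label{T:bernstein}
Let $\mu$ be a probability measure on a Hadamard space, with barycenter $b$ and variances $V<\infty$ and $\lambda$. Let $b_n$ be the barycenter of $n$ independent samples from $\mu$.
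\begin{enumerate}[\rm(i)]
\item $\E\,d^2(b_n,b)\le V/n$.
\item If $d(b,Y)\le M$ almost surely, then for every $t>0$, with probability at least $1-e^{-t}$,
\[
d(b_n,b)\le\sqrt{\frac Vn}+\sqrt{\frac{2\lambda t}n}+\frac{M(t+2)}n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $V>0$. Let $\xi_i=\log_bY_i$, $S_0=0$ and $S_i=S_{i-1}\oplus\xi_i$. The Addition Lemma gives $\sum_{i\le n}\ip v{\xi_i}\le\ip v{S_n}$ for all $v$. By Proposition \ref{P:resultant},
\begin{equation}\label{E:bnS}
d(b_n,b)\le|S_n|/n .
\end{equation}
Put $Q_i=|S_i|^2+(n-i)V$, so that $Q_0=nV$ and $Q_n=|S_n|^2$. By the Addition Lemma and the inequality $g\le0$,
\[
Q_i-Q_{i-1}\le D_i\coloneqq2\big(\ip{S_{i-1}}{\xi_i}-g(S_{i-1})\big)+\big(|\xi_i|^2-V\big).
\]
The $D_i$ are martingale differences. Thus $\E|S_n|^2\le nV$, which proves (i).

For (ii), let $A=\max\{\sqrt{nV},M\}$. Define $\psi(q)=\sqrt q$ for $q\ge A^2$ and $\psi(q)=(q+A^2)/2A$ for $q\le A^2$. This function is increasing and concave, $\psi(q)\ge\sqrt q$, and $\psi'(q)=1/(2\max\{\sqrt q,A\})$. Therefore
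\[
|S_n|\le\psi(Q_n)\le\psi(Q_0)+\sum_{i=1}^n\psi'(Q_{i-1})D_i\le A+\sum_{i=1}^nW_i,
\qquad W_i\coloneqq\psi'(Q_{i-1})D_i .
\]
We have $2\psi'(Q_{i-1})|S_{i-1}|\le1$ and $2\psi'(Q_{i-1})\le1/A$. Hence $W_i\le2M+M^2/2A\le5M/2$. Since $\Var|\xi_i|^2\le M^2V$, Minkowski's inequality bounds the conditional standard deviation of $W_i$ by
\[
\sqrt\lambda+\frac{M\sqrt V}{2A}\le\sqrt\lambda+\frac M{2\sqrt n}.
\]
By \eqref{E:bernstein}, with probability at least $1-e^{-t}$,
\[
|S_n|\le\sqrt{nV}+M+\sqrt{2n\lambda t}+M\sqrt{t/2}+\tfrac56Mt .
\]
Now use $\sqrt{t/2}\le t/6+3/4$ and \eqref{E:bnS}.
\end{proof}

\begin{remark}
Equality holds in (i) in a Hilbert space. To see that the first two constants in (ii) are sharp, let $n\to\infty$ in $\real^D$ and apply the central limit theorem. Isotropic distributions with $D\to\infty$ show that the coefficient of $\sqrt{V/n}$ cannot be less than $1$. The case $D=1$, $t\to\infty$ shows that the coefficient of $\sqrt{\lambda t/n}$ cannot be less than $\sqrt2$.
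\end{remark}

\section{Stable Cores}\label{S:cores}

In this section, $Y_1,\dots,Y_n$ are independent and identically distributed. The vectors $\xi_i=\xi(Y_i)$ lie in a Hadamard cone and are balanced, with variances $V$ and $\lambda$. Fix $1\le k\le n$, put $m=\lfloor n/k\rfloor$, and fix disjoint {\em blocks} $B_1,\dots,B_k\subseteq[n]$ of size $m$. Note that $km\ge n/2$. We write
\[
B_J=\bigcup_{j\in J}B_j,\qquad G_j(v)=\sum_{i\in B_j}\ip v{\xi_i}.
\]

\subsection{Aligned Blocks}

\begin{definition}
The block $B_j$ is {\em light} if $\sum_{i\in B_j}|\xi_i|^2\le100\,mV$. A nonempty set $A\subseteq[k]$ is {\em aligned at height $h$} if all its blocks are light and there is a unit vector $v$ with $G_j(v)>h$ for every $j\in A$.
\end{definition}

By separability, alignment is a measurable event. It depends only on the observations in $B_A$. The next lemma bounds its probability without taking a union bound over directions.

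\begin{lemma}[The Alignment Lemma]\label{L:alignment}
Let $A\subseteq[k]$ be a fixed set with $a$ elements. If $s\in[a]$ and $h>0$ satisfy $sh^2\ge200\,mV$, then
\[
\prob(A\text{ is aligned at height }h)\le2^a\Big(\frac{16\,m\lambda}{h^2}\Big)^{a-s+1}.
\]
\end{lemma}

\begin{proof}
Put $R=sh$ and $\theta=sh^2$, so that $s\theta=R^2$. We inspect the blocks of $A$ in increasing order, accept some of them, and stop once $s$ have been accepted. We maintain a vector $u$, initially $0$.

To inspect a block with vectors $\zeta_1,\dots,\zeta_m$, set $u_0=u$ and $u_l=u_{l-1}\oplus\zeta_l$, and let
\[
M_l=\sum_{i=1}^l\mathbf 1\{|u_{i-1}|\le R\}\,\big(\ip{u_{i-1}}{\zeta_i}-g(u_{i-1})\big),\qquad 1\le l\le m .
\]
Call the block {\em erratic} if $\max_lM_l>\theta/4$. If it is light and not erratic, we accept it and replace $u$ by $u_m$. Otherwise we leave $u$ unchanged.

Conditionally on the earlier blocks, $(M_l)$ is a martingale with $\E M_m^2\le m\lambda R^2$. By Kolmogorov's maximal inequality, the conditional probability that an inspected block is erratic is at most
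\begin{equation}\label{E:erratic}
\pi\coloneqq\frac{16\,m\lambda R^2}{\theta^2}=\frac{16\,m\lambda}{h^2}.
\end{equation}

We claim that $|u|^2\le c\,\theta$ after $c$ acceptances. Suppose that this holds for some $c\le s-1$, and consider the next accepted block. If $|u_i|\le R$ for all $i<l$, then the Addition Lemma and $g\le0$ give
\[
|u_l|^2\le|u_0|^2+2M_l+\sum_{i=1}^l|\zeta_i|^2\le c\,\theta+\frac\theta2+100\,mV\le(c+1)\theta\le R^2 .
\]
By induction on $l$, this holds for all $l\le m$. The claim follows.

Now suppose that $A$ is aligned at height $h$, with unit vector $v$. By the Addition Lemma, accepting the block $B_j$ increases $\ip vu$ by at least $G_j(v)>h$. After $s$ acceptances we would have $\ip vu>sh=R\ge|u|$, which is impossible. So at most $s-1$ blocks are accepted and every block of $A$ is inspected. All these blocks are light, so at least $a-s+1$ of them are erratic.

By \eqref{E:erratic} and successive conditioning, any prescribed $a-s+1$ blocks are all inspected and erratic with probability at most $\pi^{a-s+1}$. There are at most $2^a$ ways to prescribe them.
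\end{proof}

\subsection{Existence of a Core}

Heavy tails may produce small groups of blocks that are aligned at a great height. We remove such groups at all sizes simultaneously. For use in Section \ref{S:other}, we also allow each block to be {\em flagged}, by an event that depends only on the observations in that block and has probability at most $1/100$. Put
\begin{equation}\label{E:H}
H\coloneqq625\Big(\sqrt{mV/k}+\sqrt{m\lambda}\Big).
\end{equation}

\begin{theorem}[Existence of Stable Cores]\label{T:core}
With probability at least $1-e^{-k/16}$, there is a set $J_0\subseteq[k]$ with $|J_0|\ge7k/8$, containing no flagged block, such that
\[
N(B_J)\le3kH\qquad\text{for every }J\subseteq J_0 .
\]
\end{theorem}

\begin{proof}
For $a\in[k]$, put $h_a=H(k/a)^{2/3}$. Call a nonempty set $A\subseteq[k]$ {\em defective} if it is aligned at height $h_{|A|}$, or if it consists of one block that is flagged or not light. Let $P_A$ be the probability that $A$ is defective.

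Suppose that $V>0$, let $|A|=a$, and take $s=\lceil a/4\rceil$. Then
\[
sh_a^2\ge\frac{kH^2}4\ge200\,mV,\qquad a-s+1\ge\frac{3a}4,\qquad
\frac{16\,m\lambda}{h_a^2}\le\frac{16}{625^2}\Big(\frac ak\Big)^{4/3}\le1 .
\]
The Alignment Lemma gives
\[
\prob(A\text{ is aligned at height }h_a)\le\Big(\frac{16}{15625}\cdot\frac ak\Big)^a .
\]
If $V=0$, then all $G_j$ vanish almost surely and this bound is trivial. By Markov's inequality, a block is flagged or not light with probability at most $1/50$. Using $\binom ka\le(ek/a)^a$, we obtain
\begin{equation}\label{E:total}
\sum_Ae^{|A|}P_A\le\frac{ek}{50}+\sum_{a\ge1}\Big(\frac{16e^2}{15625}\Big)^a\le0.0544\,k+0.008\le\frac k{16}.
\end{equation}

Choose a maximal family of pairwise disjoint defective sets, greedily in a fixed order, and let $\Omega$ be its union. Then
\[
e^{|\Omega|}\le\sum_{\mathcal F}\prod_{A\in\mathcal F}e^{|A|}\,\mathbf 1\{A\text{ is defective}\},
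\]
where $\mathcal F$ runs over all families of pairwise disjoint nonempty subsets of $[k]$, including the empty family. For each fixed $\mathcal F$, the events in the product are independent. By \eqref{E:total},
\[
\E\,e^{|\Omega|}\le\prod_A\big(1+e^{|A|}P_A\big)\le e^{k/16}.
\]
Hence $|\Omega|\le k/8$ with probability at least $1-e^{-k/16}$.

Let $J_0=[k]\setminus\Omega$. By maximality, $J_0$ contains no defective set. In particular, its blocks are light and unflagged. Fix $J\subseteq J_0$ and a unit vector $v$. The $a$th largest of the numbers $G_j(v)$, $j\in J$, is at most $h_a$, for otherwise the $a$ largest would form a defective set. Therefore
\[
\sum_{j\in J}G_j(v)\le Hk^{2/3}\sum_{a=1}^ka^{-2/3}\le3kH .
\]
The same bound holds for $|v|\le1$ by homogeneity.
\end{proof}

\section{Robust Estimation of Barycenters}\label{S:robust}

\subsection{The Core Estimator}

The core $J_0$ is defined in terms of the unknown barycenter. The following rule finds a substitute for it from the data.

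\begin{definition}\label{D:estimator}
Suppose that a point $z_J\in X$ is given for each $J\subseteq[k]$ with $|J|\ge k/2$. The {\em sensitivity} of a set $J$ with $|J|\ge3k/4$ is
\[
\Delta(J)\coloneqq\max\{d(z_J,z_{J'})\colon J'\subseteq J,\ |J'|\ge k/2\}.
\]
The {\em core estimator} is $\hat b\coloneqq z_{\hat J}$, where $\hat J$ minimizes $\Delta$ among these sets, with ties broken in a fixed order. Unless stated otherwise, $z_J$ is the barycenter of the observed data with indices in $B_J$.
\end{definition}

\begin{lemma}\label{L:selection}
Suppose that $|J_1|\ge3k/4$, and that $d(z_J,b)\le r$ for all $J\subseteq J_1$ with $|J|\ge k/2$. Then $d(\hat b,b)\le3r$.
\end{lemma}

\begin{proof}
We have $\Delta(\hat J)\le\Delta(J_1)\le2r$. The set $J'=\hat J\cap J_1$ has at least $k/2$ elements. Hence $d(\hat b,b)\le d(z_{\hat J},z_{J'})+d(z_{J'},b)\le2r+r$.
\end{proof}

\subsection{The Optimal Rate}

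\begin{definition}
A sequence $Z_1,\dots,Z_n$ in $X$ is an {\em $(\eta,w)$-corruption} of $Y_1,\dots,Y_n$ if there is a set $O\subseteq[n]$ with $|O|\le\eta n$ and $\sum_{i\notin O}d(Y_i,Z_i)\le nw$.
\end{definition}

The corruption may depend on the whole sample. Given $0<\delta<1$ and $\eta\ge0$, from now on we take
\begin{equation}\label{E:k}
k=\lceil16\log(1/\delta)+8\eta n\rceil
\end{equation}
and assume that $k\le n$. Since $km\ge n/2$ and $\lambda\le V$, the quantities in \eqref{E:H} and \eqref{E:rate} satisfy
\begin{equation}\label{E:Hm}
\frac Hm\le625\sqrt2\,\Big(\sqrt{\frac Vn}+\sqrt{\frac{\lambda k}n}\Big)\le3600\,\varepsilon .
\end{equation}

\begin{theorem}[Optimal Robust Estimation]\label{T:main}
Let $\mu$ be a probability measure on a Hadamard space, with barycenter $b$ and variances $V<\infty$ and $\lambda$. Let $Y_1,\dots,Y_n$ be independent samples from $\mu$. With probability at least $1-\delta$, the following holds for every $w\ge0$ and every $(\eta,w)$-corruption of the sample: the core estimator computed from the corrupted data satisfies
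\[
d(\hat b,b)\le C\Big(\sqrt{\frac Vn}+\sqrt{\frac{\lambda\log(1/\delta)}n}+\sqrt{\lambda\eta}\Big)+12w .
\]
\end{theorem}

\begin{proof}
The vectors $\xi_i=\log_bY_i$ are balanced by Proposition \ref{P:balanced}. By Theorem \ref{T:core}, with no flagged blocks, a core $J_0$ exists with probability at least $1-e^{-k/16}\ge1-\delta$. This event concerns only the uncorrupted sample, and the rest of the argument is deterministic.

Let $J_1$ consist of those $j\in J_0$ for which $B_j$ does not meet $O$. Since $\eta n\le k/8$, we have $|J_1|\ge3k/4$. Fix $J\subseteq J_1$ with $|J|\ge k/2$, so that $|B_J|\ge km/2\ge n/4$. Let $y_J$ be the barycenter of $(Y_i)_{i\in B_J}$. By Proposition \ref{P:resultant} and Theorem \ref{T:core},
\[
d(y_J,b)\le\frac{N(B_J)}{|B_J|}\le\frac{6H}m .
\]
By the contraction property in (F4),
\[
d(z_J,y_J)\le\frac1{|B_J|}\sum_{i\in B_J}d(Z_i,Y_i)\le4w .
\]
Lemma \ref{L:selection} gives $d(\hat b,b)\le18H/m+12w$. The theorem follows from \eqref{E:Hm}.
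\end{proof}

\begin{remark}[Optimality]
Euclidean spaces are Hadamard spaces, so the Euclidean lower bounds apply to any guarantee stated in terms of $V$ and $\lambda$. The first two terms are necessary already for Gaussian measures \cite{DL}, and the third is necessary on the real line \cite{LM21}. A translation of the data shows that a term of order $w$ is necessary. Thus Theorem \ref{T:main} is optimal up to absolute constants, which we have not tried to minimize.
\end{remark}

\begin{remark}[Computation]
The estimator uses at most $2^k$ barycenters of subsamples and at most $3^k$ distances. For $\eta=0$, these numbers are polynomial in $1/\delta$ and independent of $n$ and of the dimension. The barycenters may be approximated, for instance by the methods of \cite{Bacak,GLLN}. By Lemma \ref{L:selection}, an error $\tau$ in each of them adds at most $3\tau$ to the bound.
\end{remark}

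\section{Other Barycenters}\label{S:other}

Theorem \ref{T:core} is a statement about cones. It therefore applies to any minimum, global or local, at which the loss can be compared with a pairing in a cone.

\begin{definition}\label{D:regular}
Let $\mu$ be a probability measure on a metric space $X$, let $\ell\colon X\times X\to\real$ be a loss function, and let $b\in U\subseteq X$. We say that $b$ is a {\em regular minimum on $U$} if there are a Hadamard cone $T$, a map $L\colon U\to T$ with $|L(x)|=d(b,x)$, and Borel maps $\xi\colon X\to T$ and $\omega\colon X\to\real$ such that:
\begin{enumerate}[(i)]
\item $\xi(Y)$ is balanced;
\item for all $y$ in a set of full measure and all $x\in U$,
\[
\ell(x,y)-\ell(b,y)\ge-2\ip{L(x)}{\xi(y)}+\omega(y)\,d^2(b,x);
\]
\item $\omega(Y)$ is integrable and has positive mean.
\end{enumerate}
\end{definition}

In this section, $V$ and $\lambda$ are the variances of $\xi(Y)$, and $\varepsilon$ and $k$ are given by \eqref{E:rate} and \eqref{E:k}.

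\begin{theorem}[Estimation of Regular Minima]\label{T:regular}
Let $b$ be a regular minimum on $U$, and let $\beta>0$ satisfy
\begin{equation}\label{E:beta}
\prob\Big(\sum_{i=1}^m\omega(Y_i)<\beta m\Big)\le\frac1{100}.
\end{equation}
Put $r=12H/(\beta m)$. With probability at least $1-\delta$, for every $(\eta,0)$-corruption there is a set $J_1$ with $|J_1|\ge3k/4$ and the following property. If $J\subseteq J_1$, $|J|\ge k/2$, and $x\in U$ satisfies
\begin{equation}\label{E:better}
\sum_{i\in B_J}\ell(x,Z_i)\le\sum_{i\in B_J}\ell(b,Z_i),
\end{equation}
then $d(x,b)\le r$. In particular, if each $z_J$ minimizes the left side of \eqref{E:better} over $U$, then $d(\hat b,b)\le3r\le C\varepsilon/\beta$.
\end{theorem}

\begin{proof}
Flag the block $B_j$ if $\sum_{i\in B_j}\omega(Y_i)<\beta m$. Take $J_0$ from Theorem \ref{T:core}, and remove the corrupted blocks to obtain $J_1$. For $J$ and $x$ as in the statement, summing Definition \ref{D:regular}(ii) over $B_J$ gives
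\[
\beta m|J|\,d^2(b,x)\le2N(B_J)\,d(b,x)\le6kH\,d(b,x).
\]
Thus $d(b,x)\le r$. The last assertion follows from Lemma \ref{L:selection} and \eqref{E:Hm}.
\end{proof}

By the law of large numbers, \eqref{E:beta} holds for any $\beta<\E\,\omega(Y)$ once $m$ is large. In the following applications it can be checked explicitly. For other recent work on power means under upper curvature bounds, see \cite{Schotz26}.

\begin{corollary}[$p$-Barycenters]\label{C:p}
Let $X$ be a Hadamard space, and let $p$, $\mu$, $b$ and $\xi$ be as in Proposition \ref{P:balanced}. Suppose that $n\ge40k$ and that $R>0$ is a median of $d(b,Y)$. With probability at least $1-\delta$, for every $(\eta,0)$-corruption, the core estimator built from empirical $p$-barycenters satisfies
\[
d(\hat b,b)\le\frac{C\,R^{2-p}}{\min\{1,p-1\}}\,\varepsilon ,
\]
provided, when $p<2$, that the right side is at most $R$.
\end{corollary}

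\begin{proof}
Take $\ell=\frac2pd^p$ and $L=\log_b$. If $p\ge2$, convexity of $t\mapsto t^{p/2}$ gives
\[
\ell(x,y)-\ell(b,y)\ge d^{p-2}(b,y)\big(d^2(x,y)-d^2(b,y)\big).
\]
By (F3), $b$ is a regular minimum on $U=X$, with $\omega(y)=d^{p-2}(b,y)$.

If $p<2$, let $U$ be the closed ball of radius $R$ about $b$. Given $x\in U$ and $y\in X$, choose $v,e\in\real^2$ with the same lengths and angle as $\log_bx$ and $\log_by$. By (F3), $d(x,y)\ge|v-e|$. The function $\phi(s)=|sv-e|^p$ has an absolutely continuous derivative, and for almost every $s\in[0,1]$,
\[
\phi''(s)\ge p(p-1)(|e|+R)^{p-2}|v|^2 .
\]
Also, $\phi'(0)=-p\ip{\log_bx}{\xi(y)}$. Taylor's formula shows that $b$ is a regular minimum on $U$, with $\omega(y)=(p-1)(d(b,y)+R)^{p-2}$.

Put $\beta=\frac18\min\{1,p-1\}R^{p-2}$. In both cases $\omega\ge0$, and $\omega(Y)\ge4\beta$ with probability at least $1/2$. Since $m\ge40$, Hoeffding's inequality bounds the probability in \eqref{E:beta} by $e^{-m/8}<1/100$. For $p\ge2$, Theorem \ref{T:regular} finishes the proof.

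For $p<2$, choose $C$ so that the stated bound is at least $3r$. The proviso then gives $r<R$. Let $J\subseteq J_1$ with $|J|\ge k/2$. If the empirical $p$-barycenter $z_J$ were outside $U$, then by convexity of the loss, the point at distance $R$ from $b$ on the geodesic to $z_J$ would satisfy \eqref{E:better}. This contradicts $r<R$. So $z_J\in U$ and $d(z_J,b)\le r$, and Lemma \ref{L:selection} applies.
\end{proof}

\begin{corollary}[Positive Curvature Bounds]
Let $X$ be a CAT($\kappa$) space, $\kappa>0$, of diameter $D<\pi/(2\sqrt\kappa)$, and put $\beta=\sqrt\kappa D\cot(\sqrt\kappa D)$. Let $\mu$ be a probability measure on $X$, with barycenter $b$ and variances $V$ and $\lambda$. With probability at least $1-\delta$, for every $(\eta,0)$-corruption, $d(\hat b,b)\le C\varepsilon/\beta$.
\end{corollary}

\begin{proof}
By \cite[Proposition 3.1]{Ohta}, every geodesic $(x_s)$ in $X$ satisfies
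\[
d^2(x_s,y)\le(1-s)\,d^2(x_0,y)+s\,d^2(x_1,y)-\beta s(1-s)\,d^2(x_0,x_1).
\]
In particular, barycenters exist and are unique. Take $x_0=b$, let $s\downarrow0$, and use (F2). This gives Definition \ref{D:regular}(ii) with $\ell=d^2$, $U=X$, $L=\xi=\log_b$ and $\omega\equiv\beta$. The proof of Proposition \ref{P:balanced} shows that $\log_bY$ is balanced. Now apply Theorem \ref{T:regular}.
\end{proof}

\begin{example}[Leaves of Barycentric Merge Trees]
Let $X$ be a compact length space that is locally CAT(0), such as a circle, a finite network, a flat torus, or a nonpositively curved cube complex. Its BMTs may have many leaves. Its universal cover is a Hadamard space \cite[Theorem II.4.1]{BH}.

Let $b$ be a local minimum of $\sigma_2$, and let $U$ be a closed ball about $b$ that lifts isometrically, by $x\mapsto\tilde x$, to a ball of the cover. Suppose that there is a Borel choice of lifts $y\mapsto\bar y$ such that $d(x,y)=d(\tilde x,\bar y)$ for $\mu$-almost every $y$ and all $x\in U$. On the circle, this holds when the arc antipodal to $U$ carries no mass. Then $\tilde b$ is a local minimum of the convex function $\E\,d^2(\cdot,\bar Y)$, so it is the barycenter of $\bar Y$. By (F3), $b$ is a regular minimum on $U$, with $\omega\equiv1$. Given the neighborhood $U$, Theorem \ref{T:regular} locates this leaf at the rate \eqref{E:rate}.
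\hfill $\Diamond$
\end{example}

\section{Summary and Concluding Remarks}\label{S:summary}

Measured by total and directional variance, estimating a barycenter in a Hadamard space is no harder than estimating a mean in Euclidean space. For bounded data, the empirical barycenter obeys a Bernstein inequality with the Euclidean leading constants. For heavy-tailed or corrupted data, the core estimator attains the optimal Euclidean rate. Both results rest on the Addition Lemma, which replaces a supremum over directions by the length of one running sum. They hold although, as Example \ref{E:failure} shows, the empirical Fr\'echet function may be a poor approximation of the true one.

Three questions remain open. First, the core estimator takes time exponential in $\log(1/\delta)+\eta n$. In Euclidean space the optimal rate is attainable in polynomial time \cite{Hopkins,DKP}, by methods that use the linear structure. We do not know whether this is possible with access only to distances and geodesics. Second, Corollary \ref{C:p} does not include medians, for which the growth of the loss depends on the direction. Third, when the BMT has several leaves, our results apply to one regular leaf at a time, within a given neighborhood. They do not estimate the heights at which different leaves merge.

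\begin{thebibliography}{99}

\bibitem{ALP} A.~Ahidar-Coutrix, T.~Le Gouic, and Q.~Paris. Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. {\em Probab. Theory Related Fields}, 177:323--368, 2020.

\bibitem{Bacak} M.~Ba\v{c}\'ak. {\em Convex Analysis and Optimization in Hadamard Spaces}. De Gruyter, 2014.

\bibitem{BLOR} D.~Bartl, G.~Lugosi, R.~I. Oliveira, and Z.~F. Rico. Robust, sub-Gaussian mean estimators in metric spaces. Preprint, 2025.

\bibitem{BHV} L.~J. Billera, S.~P. Holmes, and K.~Vogtmann. Geometry of the space of phylogenetic trees. {\em Adv. in Appl. Math.}, 27:733--767, 2001.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. {\em Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{BS1} V.-E. Brunel and J.~Serres. Concentration of empirical barycenters in metric spaces. In {\em Algorithmic Learning Theory}, 2024.

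\bibitem{BS2} V.-E. Brunel and J.~Serres. Finite sample bounds for barycenter estimation in geodesic spaces. Preprint.

\bibitem{DL} J.~Depersin and G.~Lecu\'e. Optimal robust mean and location estimation via convex programs with respect to any pseudo-norms. {\em Probab. Theory Related Fields}, 183, 2022.

\bibitem{DKP} I.~Diakonikolas, D.~M. Kane, and A.~Pensia. Outlier robust mean estimation with subgaussian rates via stability. In {\em Advances in Neural Information Processing Systems}, 2020.

\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. {\em Random Structures Algorithms}, 1:245--261, 1990.

\bibitem{Escande} P.~Escande. On the concentration of the minimizers of empirical risks. {\em J. Mach. Learn. Res.}, 25, 2024.

\bibitem{GLLN} A.~Goodwin, A.~S. Lewis, G.~L\'opez-Acedo, and A.~Nicolae. Convex optimization on CAT(0) cubical complexes. arXiv:2405.01968, 2024.

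\bibitem{Hopkins} S.~B. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. {\em Ann. Statist.}, 48:1193--1213, 2020.

\bibitem{HS} D.~Hsu and S.~Sabato. Loss minimization and parameter estimation with heavy tails. {\em J. Mach. Learn. Res.}, 17, 2016.

\bibitem{KPB} J.~Kim, J.~Park, and A.~Bhattacharya. Robust estimation in metric spaces: achieving exponential concentration with a Fr\'echet median. In {\em Artificial Intelligence and Statistics}, 2025.

\bibitem{LNH} L.~Lammers, T.~M.~W. Nye, and S.~F. Huckemann. Statistics for phylogenetic trees in the presence of stickiness. arXiv:2407.03977, 2024.

\bibitem{LPRS} T.~Le Gouic, Q.~Paris, P.~Rigollet, and A.~J. Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. {\em J. Eur. Math. Soc.}, 25:2229--2250, 2023.

\bibitem{LM19} G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. {\em Ann. Statist.}, 47:783--794, 2019.

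\bibitem{LM21} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. {\em Ann. Statist.}, 49:393--410, 2021.

\bibitem{Minsker} S.~Minsker. Geometric median and robust estimation in Banach spaces. {\em Bernoulli}, 21:2308--2335, 2015.

\bibitem{MN} W.~Mio and T.~Needham. Robust representation and estimation of barycenters and modes of probability measures on metric spaces. arXiv:2505.09609, 2025.

\bibitem{Novikoff} A.~B.~J. Novikoff. On convergence proofs on perceptrons. In {\em Symposium on the Mathematical Theory of Automata}, 1962.

\bibitem{Ohta} S.~Ohta. Convexities of metric spaces. {\em Geom. Dedicata}, 125:225--250, 2007.

\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. {\em Ann. Probab.}, 22:1679--1706, 1994.

\bibitem{Schotz} C.~Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. {\em Electron. J. Stat.}, 13:4280--4345, 2019.

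\bibitem{Schotz26} C.~Sch\"otz. Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501, 2026.

\bibitem{SCV} J.~Steinhardt, M.~Charikar, and G.~Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. In {\em Innovations in Theoretical Computer Science}, 2018.

\bibitem{Sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. In {\em Heat Kernels and Analysis on Manifolds, Graphs, and Metric Spaces}, Contemp. Math. 338, pages 357--390. Amer. Math. Soc., 2003.

\bibitem{YP} H.~Yun and B.~U. Park. Exponential concentration for geometric-median-of-means in non-positive curvature spaces. {\em Bernoulli}, 29, 2023.

\end{thebibliography}

\end{document}
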